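\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathbb Y}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\ii}{\mathbf i}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Limit theorems for Macdonald coherent measures]{Large deviations, fluctuations, and the Martin boundary for Macdonald coherent measures}
\author{Claude}
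\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen Gorin's law of large numbers for Macdonald coherent measures in three ways, each valid for all $-1<q,t<1$ and all Thoma parameters. Row and column frequencies satisfy a large deviation principle whose rate function is a relative entropy. Every row and column has a limit law on the scale $\sqrt n$, which settles the central limit conjecture of Bufetov and Petrov. The Martin boundary of the Young graph with Macdonald multiplicities is the Thoma simplex, which also gives a new proof of Matveev's classification theorem. The proofs rest on inequalities that remove one row at a time and on an approximate factorization of skew Macdonald functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of the problem}
Thoma \cite{Tho64} parametrized the extreme characters of the infinite symmetric group by two nonincreasing sequences. Vershik and Kerov \cite{VK81} showed that normalized irreducible characters converge exactly when the row and column lengths of their Young diagrams, divided by the size, converge, and that the limits are the Thoma parameters. Their theorem identifies the Martin boundary of the Young graph and contains a law of large numbers.

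Kerov \cite{Ker92} conjectured that Thoma's classification survives when Schur functions are replaced by Macdonald functions. Matveev \cite{Mat19} proved this for $-1<q,t<1$. The law of large numbers was proved by Bufetov and Petrov \cite{BP15} for $q=0$ in the absence of a Plancherel component, and recently by Gorin \cite{Gor26} for all $0\le q,t<1$.

Three questions remained. Gorin's bound has an unspecified exponent and does not cover negative $q$ or $t$. The central limit theorem was conjectural even at $q=0$ \cite[Conjecture~1.8]{BP15}. Finally, no analogue of the Vershik--Kerov description of the Martin boundary was available, see \cite[Section~1.3.4]{Gor26}. We answer all three.

\subsection{The measures and the main results}
Throughout the paper
\[
 -1<q,t<1,\qquad \theta=\frac{1-t}{1-q}.
\]
Let $\Y_n$ be the set of Young diagrams with $n$ boxes, $\Lambda$ the real algebra of symmetric functions, $p_r$ the power sums, and $P_\lambda$ the Macdonald functions. For $\mu\in\Y_m$ and $n\ge m$, define
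\begin{equation}\label{eq:dim}
 p_1^{n-m}P_\mu=\sum_{\lambda\in\Y_n}\dim(\mu,\lambda)P_\lambda,\qquad \dim\lambda=\dim(\varnothing,\lambda).
\end{equation}
A \emph{triple} $\rho=(\alpha;\beta;\gamma)$ consists of summable sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$ and $\beta_1\ge\beta_2\ge\dots\ge0$ and a number $\gamma\ge0$. It defines a homomorphism $f\mapsto f(\rho)$ from $\Lambda$ to $\R$ by
\begin{equation}\label{eq:spec}
 p_1(\rho)=\sum_i\alpha_i+\sum_j\beta_j+\gamma,\qquad
 p_r(\rho)=\sum_i\alpha_i^r+(-1)^{r-1}\theta^r\frac{1-q^r}{1-t^r}\sum_j\beta_j^r,\quad r\ge2.
\end{equation}
The Thoma simplex $\Omega$ is the set of triples with $p_1(\rho)=1$. Let $\|\omega-\rho\|$ be the supremum of the differences of the $\alpha$- and $\beta$-coordinates. Since $\alpha_i,\beta_i\le1/i$, this metric makes $\Omega$ compact and each $f\in\Lambda$ continuous on it. The \emph{coherent measures} of $\rho\in\Omega$ are
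\[
 M_n^\rho(\lambda)=\dim\lambda\cdot P_\lambda(\rho),\qquad\lambda\in\Y_n.
\]
For $0\le q,t<1$ and $\eps>0$, \cite[Theorem~1.1]{Gor26} provides $C,c>0$ such that
\begin{equation}\label{eq:gorin}
 M_n^\rho\Bigl[\,\sup_{i}|\lambda_i/n-\alpha_i|>\eps\ \text{ or }\ \sup_j|\lambda_j'/n-\beta_j|>\eps\Bigr]\le Ce^{-cn}.
\end{equation}

To $\lambda\in\Y_n$ we attach the point $\omega_\lambda\in\Omega$ with coordinates $(\lambda_i-i+\frac12)_+/n$, $(\lambda'_j-j+\frac12)_+/n$, and $\gamma=0$. These differ from $\lambda_i/n$ and $\lambda'_j/n$ by at most $n^{-1/2}$. For $\omega=(\hat\alpha;\hat\beta;\hat\gamma)\in\Omega$ put
\[
 I_\rho(\omega)=\sum_i\hat\alpha_i\log\frac{\hat\alpha_i}{\alpha_i}+\sum_j\hat\beta_j\log\frac{\hat\beta_j}{\beta_j}+\hat\gamma\log\frac{\hat\gamma}{\gamma}\in[0,\infty],
\]
where $0\log(0/y)=0$ and $x\log(x/0)=\infty$ for $x>0$.

\begin{theorem}\label{thm:ldp}
For every $\rho\in\Omega$ the function $I_\rho$ is lower semicontinuous. For closed $F\subseteq\Omega$ and open $U\subseteq\Omega$,
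\[
 \limsup_{n\to\infty}\frac1n\log M_n^\rho[\omega_\lambda\in F]\le-\inf_FI_\rho,\qquad
 \liminf_{n\to\infty}\frac1n\log M_n^\rho[\omega_\lambda\in U]\ge-\inf_UI_\rho.
\]
\end{theorem}

Thus the probability in \eqref{eq:gorin} has exponential rate exactly $\inf\{I_\rho(\omega):\|\omega-\rho\|\ge\eps\}$ at every continuity point of this monotone function of $\eps$. The rate does not depend on $(q,t)$. By Pinsker's inequality $I_\rho(\omega)\ge2\|\omega-\rho\|^2$, so \eqref{eq:gorin} holds with any $c<2\eps^2$. The example $\rho=(\frac12,\frac12;0;0)$ shows that $2$ is the best universal constant.

For the fluctuations, call a \emph{block} a maximal set $B$ of equal positive $\alpha$-parameters, or of equal positive $\beta$-parameters. Let $r_B$ be their common value and $\lambda^B\in\R^{|B|}$ the vector of corresponding row or column lengths. Let $H_B$ be independent $|B|\times|B|$ GUE matrices, normalized by $\E e^{\ii\tr(\Xi H_B)}=e^{-\tr\Xi^2/2}$ for Hermitian $\Xi$. With an independent standard Gaussian $Z_0$, set
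\[
 Z=\sum_B\sqrt{r_B}\,\tr H_B+\sqrt\gamma\,Z_0.
\]

\begin{theorem}\label{thm:clt}
Let $\rho\in\Omega$, let $\lambda$ have law $M_n^\rho$, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] Jointly for any finite collection of blocks, the vectors $(\lambda^B-nr_B)/\sqrt n$ converge in distribution to the decreasingly ordered eigenvalues of $\sqrt{r_B}\,H_B-r_BZ\cdot\mathrm{Id}$.
\item[(b)] If $\alpha_i=0$, then $\lambda_i/\sqrt n\to2\sqrt{\theta\gamma}$ in probability. If $\beta_j=0$, then $\lambda'_j/\sqrt n\to2\sqrt{\gamma/\theta}$ in probability.
\end{enumerate}
\end{theorem}

If all blocks are singletons, the limit in (a) is Gaussian with covariance $r_B\mathbf 1_{B=B'}-r_Br_{B'}$. At $q=0$ this is \cite[Conjecture~1.8]{BP15}. By (b), the coordinates with zero parameter have zero limiting variance, as that conjecture predicts, although their limiting mean is not zero when $\gamma>0$.

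The last result involves no randomness.

\begin{theorem}\label{thm:martin}
For every Young diagram $\mu$,
\[
 \lim_{n\to\infty}\ \max_{\lambda\in\Y_n}\left|\frac{\dim(\mu,\lambda)}{\dim\lambda}-P_\mu(\omega_\lambda)\right|=0.
\]
Along a sequence of diagrams with $|\lambda|\to\infty$, the ratios $\dim(\mu,\lambda)/\dim\lambda$ converge for all $\mu$ if and only if $\omega_\lambda$ converges. In other words, the Martin boundary of the Young graph with Macdonald multiplicities is $\Omega$.
\end{theorem}

Our proofs do not use Matveev's theorem, and we recover it in Corollary~\ref{cor:matveev}.

\begin{remark}
Our range of $(q,t)$ is that of \cite{Mat19}, and the law of large numbers fails at $t=1$ \cite[Remark~1.2]{Gor26}. We obtain no rate of convergence in Theorem~\ref{thm:martin}, and we do not study the finer fluctuations in Theorem~\ref{thm:clt}(b).
\end{remark}

\subsection{Related work}
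\subsubsection{Schur functions and random words}
For $q=t$ and finitely many $\alpha_i$ with sum one, Theorem~\ref{thm:ldp} is due to Keyl and Werner \cite{KW01}, and GUE limits appear in \cite{ITW01,Kup02}. Central limit theorems for general Thoma parameters at $q=t$ were proved by Bufetov \cite{Buf12} and M\'eliot \cite{Mel12}. The constant $2$ in Theorem~\ref{thm:clt}(b) comes from the solution of Ulam's problem \cite{LS77,VK77}.

\subsubsection{Matrices over finite fields}
When $q=0$ and $1/t$ is a prime power, $M_n^\rho$ is the law of the Jordan type of a corner of an ergodic random unitriangular matrix \cite{BP15}. Borodin \cite{Bor99} proved the central limit theorem for the uniform measure. Theorem~\ref{thm:clt} covers all ergodic measures.

\subsubsection{Macdonald processes}
Difference operators give exact expectations under Macdonald measures \cite{BC14}. Borodin \cite{Bor18} used the $q$-independence of some of these to compare the first column with that of a Schur measure. Lemma~\ref{lem:ulam-upper} is a version of his argument that allows negative parameters.

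\subsubsection{Martin boundaries}
Kerov, Okounkov, and Olshanski \cite{KOO98} proved the Jack analogue of Theorem~\ref{thm:martin}, with error $O(n^{-1/2})$. They used a formula for $\dim(\mu,\lambda)/\dim\lambda$ in terms of shifted polynomials. We know of no such formula for general $(q,t)$, and we work with inequalities instead.

\subsection{The proofs}
There are three main ingredients.

The first is the removal of a row. The Pieri rule bounds both $\dim\lambda$ and $P_\lambda(\rho)$ in terms of the diagram without its first row, with no exponential loss. This gives Theorem~\ref{thm:ldp}. We also show that the bound on $\dim\lambda$ is sharp up to $e^{o(n)}$ for every $\lambda$.

The second is that a skew Macdonald function almost factors when its diagram consists of two distant pieces. This decouples the blocks in Theorem~\ref{thm:clt}. It also gives a character bound for diagrams without long rows or columns, in the spirit of \cite{FS11}. Matveev \cite{Mat19} exploited the weak interaction of distant boxes in a related way.

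The third is exchangeability. We write the Martin kernel as the mean of $\pm1$-valued exchangeable variables whose number is of order $n$. By Jensen's inequality, a bound on their exponential moments with error $e^{o(n)}$ determines the mean. The positivity behind this step is akin to that in the Vershik--Kerov ring theorem and its variant in \cite{Mat19}.

From \cite{Gor26} we take the geometric-series bounds on Macdonald weights, the binomial coupling, and the use of tilted specializations. A row is also removed there, for the Plancherel measure and with a loss $e^{O(n)}$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:row} and~\ref{sec:factor} contain the first two ingredients. Theorems~\ref{thm:ldp} and~\ref{thm:martin} are proved in Sections~\ref{sec:ldp} and~\ref{sec:martin}, and the two parts of Theorem~\ref{thm:clt} in Sections~\ref{sec:clt} and~\ref{sec:zero}.

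\section{Macdonald symmetric functions and coherent measures}\label{sec:prelim}

The algebraic identities below are from \cite[Chapter~VI, Sections~4--7]{Mac95}. They are rational in $(q,t)$ and have no poles in our range. The letter $C$ denotes positive constants which may depend on $q$, $t$, and the data fixed in a statement, but not on $n$ or on the diagrams. We fix $u\in(0,1)$ with $|q|,|t|\le u$.

\subsection{Notations}
Write $\ell(\lambda)$ for the number of rows, $\lambda_{\le k}=(\lambda_1,\dots,\lambda_k)$, $\lambda_{>k}=(\lambda_{k+1},\lambda_{k+2},\dots)$, and $\bar\lambda=\lambda_{>1}$. A box $s=(i,j)\in\lambda$ has content $c(s)=j-i$, arm $a=\lambda_i-j$, leg $l=\lambda'_j-i$, and hook length $h_\lambda(s)=a+l+1$. Put
\[
 b_\lambda(s)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l}>0,\qquad b_\lambda=\prod_{s\in\lambda}b_\lambda(s),\qquad Q_\lambda=b_\lambda P_\lambda,\qquad Q_{\lambda/\mu}=\frac{b_\lambda}{b_\mu}P_{\lambda/\mu},
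\]
with $b_\lambda(s)=1$ for $s\notin\lambda$. The bases $P_\lambda$ and $Q_\lambda$ are dual for the Macdonald scalar product, the products of power sums are orthogonal, and $\langle fP_\mu,Q_\lambda\rangle=\langle f,Q_{\lambda/\mu}\rangle$.

Let $\mathsf R$ and $\mathsf C$ be the unions of the rows and of the columns that meet $\lambda/\mu$. Define
\[
 \varphi_{\lambda/\mu}=\prod_{s\in\mathsf C}\frac{b_\lambda(s)}{b_\mu(s)},\quad
 \psi_{\lambda/\mu}=\prod_{s\in\mathsf R\setminus\mathsf C}\frac{b_\mu(s)}{b_\lambda(s)},\quad
 \varphi'_{\lambda/\mu}=\prod_{s\in\mathsf R}\frac{b_\mu(s)}{b_\lambda(s)},\quad
 w_{\lambda/\mu}=\prod_{s\in\mathsf C\setminus\mathsf R}\frac{b_\lambda(s)}{b_\mu(s)}.
\]
With $g_r=Q_{(r)}$, the Pieri rules are
\begin{equation}\label{eq:pieri}
 g_rP_\mu=\sum_\lambda\varphi_{\lambda/\mu}P_\lambda,\qquad g_rQ_\mu=\sum_\lambda\psi_{\lambda/\mu}Q_\lambda,\qquad p_1P_\mu=\sum_\lambda w_{\lambda/\mu}P_\lambda.
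\end{equation}
The first two sums run over horizontal strips $\lambda/\mu$ of size $r$, and the third over single boxes. We call $F\in\Lambda$ \emph{positive} if its coefficients in the basis $P_\lambda$ are nonnegative.

\begin{lemma}\label{lem:weights}
We have $|\log b_\lambda(s)|\le Cu^{h_\lambda(s)}$. The sum of these quantities over one row or column is at most $C$, and over all of $\lambda$ it is at most $C\min(\ell(\lambda),\sqrt{|\lambda|})$. The logarithms of $\varphi_{\lambda/\mu}$, $\psi_{\lambda/\mu}$, $\varphi'_{\lambda/\mu}$, $w_{\lambda/\mu}$, and $b_\lambda/b_\mu$ are at most $C\min(|\lambda/\mu|,\ell(\lambda),\sqrt{|\lambda|})$ in absolute value. If $\lambda/\mu$ lies in one row, then $|\log\psi_{\lambda/\mu}|\le C$.
\end{lemma}
\begin{proof}
The first bound is immediate, and hook lengths in one row or column are distinct. Consider a maximal group of rows of equal length. A box lying $k$ rows above the bottom of the group has leg at least $k$, so the group contributes at most $C\sum_{a,k\ge0}u^{a+k}$. There are at most $\min(\ell(\lambda),\sqrt{2|\lambda|})$ groups. The remaining claims follow because only boxes in $\mathsf R\cup\mathsf C$ contribute to the products.
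\end{proof}

\subsection{Nonnegative specializations}
The union $\sigma\sqcup\tau$ of triples merges the $\alpha$'s, merges the $\beta$'s, and adds the $\gamma$'s. Then $p_r(\sigma\sqcup\tau)=p_r(\sigma)+p_r(\tau)$ and
\begin{equation}\label{eq:branch}
 P_{\lambda/\mu}(\sigma\sqcup\tau)=\sum_\nu P_{\nu/\mu}(\sigma)P_{\lambda/\nu}(\tau).
\end{equation}
For a single $\alpha$-parameter $x$, the value of $P_{\lambda/\mu}$ is $\psi_{\lambda/\mu}x^{|\lambda/\mu|}$ on horizontal strips and zero otherwise. For a single $\beta$-parameter $y$, it is $\varphi'_{\lambda/\mu}(\theta y)^{|\lambda/\mu|}$ on vertical strips and zero otherwise. So if $\rho$ has finitely many nonzero parameters and $\gamma=0$, then $P_{\lambda/\mu}(\rho)$ is a sum over \emph{chains} of strips with positive weights. Any triple is a limit of such triples: truncate $\alpha$ and $\beta$, and replace $\gamma$ by $N$ $\alpha$-parameters equal to $\gamma/N$. Hence $P_{\lambda/\mu}(\rho)\ge0$ always. We also need
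\begin{gather}
 \Pi(\rho;z):=\sum_{r\ge0}g_r(\rho)z^r=e^{\theta\gamma z}\prod_i\frac{(t\alpha_iz;q)_\infty}{(\alpha_iz;q)_\infty}\prod_j(1+\theta\beta_jz),\label{eq:Pi}\\
 Q_\lambda(0;0;1)=\theta^{|\lambda|}\dim\lambda/|\lambda|!.\label{eq:planch}
\end{gather}

A \emph{tilt} $\rho^\xi$ is the complex homomorphism obtained from \eqref{eq:spec} by multiplying finitely many $\alpha$- and $\beta$-parameters by phases $e^{\ii\xi_s}$. By \eqref{eq:branch}, $P_{\lambda/\mu}(\rho^\xi)$ is a polynomial in these phases with nonnegative coefficients and degree at most $|\lambda/\mu|$. Writing $\|\cdot\|$ for the maximum norm of a vector, we get
\begin{equation}\label{eq:tilt}
 |P_{\lambda/\mu}(\rho^\xi)|\le P_{\lambda/\mu}(\rho),\qquad
 |P_{\lambda/\mu}(\rho^\xi)-P_{\lambda/\mu}(\rho)|\le|\lambda/\mu|\,\|\xi\|\,P_{\lambda/\mu}(\rho).
\end{equation}

\subsection{Coherence}\label{sec:coherence}
By \eqref{eq:pieri}, $\dim(\mu,\lambda)$ is the sum over standard tableaux of shape $\lambda/\mu$ of the products of the weights $w$. In particular $\dim\lambda\ge e^{-C|\lambda|}f^\lambda$, where $f^\lambda$ counts standard tableaux. The transition probabilities $w_{\lambda/\mu}P_\lambda(\rho)/P_\mu(\rho)$ produce an increasing sequence of diagrams with laws $M_n^\rho$.

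For $F$ homogeneous of degree $m\le|\lambda|$ put
\[
 K_\lambda(F)=\langle Fp_1^{|\lambda|-m},Q_\lambda\rangle/\dim\lambda.
\]
Put $K_\lambda(F)=0$ if $m>|\lambda|$, and extend by linearity. Then $K_\lambda(P_\mu)=\dim(\mu,\lambda)/\dim\lambda$. For $m\le n$, $\lambda\in\Y_n$, and $\rho\in\Omega$,
\begin{equation}\label{eq:coherence}
 K_\lambda(F)=\sum_{\mu\in\Y_m}\frac{\dim\mu\,\dim(\mu,\lambda)}{\dim\lambda}K_\mu(F),\qquad
 F(\rho)=\sum_{\nu\in\Y_n}M_n^\rho(\nu)K_\nu(F).
\end{equation}
Both sums are convex combinations.

Section~\ref{sec:zero} uses the binomial coupling of \cite[Proposition~3.1]{Gor26}. Let $\rho=\sigma\sqcup\tau\in\Omega$ and $p=p_1(\sigma)$. The weights $\dim\lambda\,P_\mu(\sigma)P_{\lambda/\mu}(\tau)$ define a law on pairs $\mu\subseteq\lambda\in\Y_n$ under which $\lambda\sim M_n^\rho$ and $|\mu|\sim\mathrm{Bin}(n,p)$. If $p>0$, then $\mu\sim M_m^{\sigma/p}$ given $|\mu|=m$. This follows by expanding $(p_1(X)+p_1(Y))^n$ in two ways, so it holds throughout our range.

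\subsection{Transposition}\label{sec:transpose}
Let $\iota$ be the automorphism of $\Lambda$ with $\iota p_r=(-1)^{r-1}\theta^r\frac{1-q^r}{1-t^r}p_r$. It fixes $p_1$, and by Macdonald's duality it sends $P_\lambda(\cdot;q,t)$ to a positive multiple of $P_{\lambda'}(\cdot;t,q)$. Applying it to \eqref{eq:dim} gives
\[
 \iota\bigl(\dim_{q,t}\lambda\cdot P_\lambda(\cdot;q,t)\bigr)=\dim_{t,q}\lambda'\cdot P_{\lambda'}(\cdot;t,q),\qquad K_{\lambda;q,t}(F)=K_{\lambda';t,q}(\iota F).
\]
By \eqref{eq:spec}, the value of $F$ at $(\alpha;\beta;\gamma)$ for $(q,t)$ equals the value of $\iota F$ at $(\beta;\alpha;\gamma)$ for $(t,q)$, and the same holds for tilts. Every statement below about rows and $\alpha$ therefore has a counterpart for columns and $\beta$, with $\theta$ replaced by $1/\theta$.

\section{Removing the first row}\label{sec:row}

The horizontal strip $\lambda/\bar\lambda$ meets every column of $\lambda$, so $\psi_{\lambda/\bar\lambda}=1$. The second Pieri rule and \eqref{eq:planch} give
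\begin{equation}\label{eq:domination}
 g_{\lambda_1}Q_{\bar\lambda}-Q_\lambda\ \text{ is positive},\qquad \dim\lambda\le\binom{|\lambda|}{\lambda_1}\dim\bar\lambda.
\end{equation}
Here is the companion bound for $P_\lambda(\rho)$.

\begin{lemma}\label{lem:row}
Fix a triple $\rho$ and $a>0$ with $a\ge\alpha_1$. Let $\tau$ be $\rho$ with $\alpha_1$ deleted. For $n\ge2$ and $|\lambda|\le n$,
\[
 P_\lambda(\rho)\le n^Ce^{C\min(\ell(\lambda),\sqrt n)}\,a^{\lambda_1}P_{\bar\lambda}(\tau).
\]
\end{lemma}
\begin{proof}
We have $P_\lambda(\rho)=\sum_\nu\psi_{\lambda/\nu}\alpha_1^{|\lambda/\nu|}P_\nu(\tau)$, summed over $\nu$ with $\lambda_i\ge\nu_i\ge\lambda_{i+1}$. For such $\nu$ the shape $\nu/\bar\lambda$ is also a horizontal strip, and $|\lambda/\nu|=\lambda_1-|\nu/\bar\lambda|$. By Lemma~\ref{lem:weights}, $\psi_{\lambda/\nu}\le E\varphi_{\nu/\bar\lambda}$ with $E=e^{C\min(\ell(\lambda),\sqrt n)}$. The first Pieri rule now gives
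\[
 P_\lambda(\rho)\le Ea^{\lambda_1}P_{\bar\lambda}(\tau)\sum_{r=0}^na^{-r}g_r(\tau).
\]
The last sum is at most $e\,\Pi\bigl(\tau;\frac n{(n+1)a}\bigr)$. By \eqref{eq:Pi}, $\Pi(\tau;z)$ is holomorphic for $|z|<1/a$ and has at worst a pole at $1/a$, so this is at most $n^C$.
\end{proof}

The next result is needed only for Theorem~\ref{thm:martin}.

\begin{proposition}\label{prop:dim}
Uniformly in $\lambda\in\Y_n$, we have $\dim\lambda\ge e^{-o(n)}\binom n{\lambda_1}\dim\bar\lambda$.
\end{proposition}
\begin{proof}
We pull the top rows apart, so that they can grow almost independently. Fix $0<\eps<\frac12$, and choose $D$ with $\sum_{d=3}^D\eps/(d\log d)>1$. For each $\lambda\in\Y_n$ there is $d\in[3,D]$ such that
\[
 \lambda_{d+1}\le L:=\lceil\eps n/(d\log d)\rceil.
\]
Let $\Delta=\lceil n^{2/3}\rceil$, and let $\sigma$ be the diagram with rows $\sigma_i=L+2(d+1-i)\Delta$, $1\le i\le d$. Then $|\sigma|=\eps n/\log d+o(n)\le n$ for large $n$.

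Consider words with $\lambda_i$ letters $i$ for $1\le i\le d$. Call such a word balanced if, in every prefix and for each $i<d$, the number of letters $i+1$ exceeds the number of letters $i$ by at most $\Delta$. By Hoeffding's inequality for sampling without replacement \cite[Theorems~2 and~4]{Hoe63}, the proportion of unbalanced words is at most $dne^{-\Delta^2/(2n)}$. This is less than $\frac12$ for large $n$.

Build a standard tableau of shape $\lambda+\sigma$ as follows. First fill $\sigma$ in a fixed order, which has weight at least $e^{-C|\sigma|}$. Then interleave, in any way, a balanced word, which prescribes the growth of the top $d$ rows, with a standard tableau of shape $\lambda_{>d}$ placed below them. During this second stage each of the top $d$ rows exceeds the next row by at least $\Delta$. In each weight $w$, the factors from these rows are therefore $e^{O(u^\Delta)}$. The other factors make up the weight of the tableau of shape $\lambda_{>d}$. For large $n$ we obtain
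\[
 \dim(\lambda+\sigma)\ge\frac{e^{-C|\sigma|}}4\,\frac{n!\,\dim\lambda_{>d}}{\lambda_1!\cdots\lambda_d!\,|\lambda_{>d}|!}\ge\frac{e^{-C|\sigma|}}4\binom n{\lambda_1}\dim\bar\lambda,
\]
where the second step applies \eqref{eq:domination} to $\bar\lambda$ a total of $d-1$ times.

Next, pass from $\lambda$ to $\lambda+\sigma$ one row at a time, starting at the top. Each step adds a strip lying in one row, with $\psi\ge e^{-C}$. The second Pieri rule and \eqref{eq:planch} give
\[
 \dim(\lambda+\sigma)\le e^{Cd}\frac{(n+|\sigma|)!}{n!\prod_i\sigma_i!}\dim\lambda\le e^{Cd}\Bigl(\frac{2en}L\Bigr)^{|\sigma|}\dim\lambda.
\]
Combining the two bounds, with $C$ independent of $\eps$,
\[
 \frac1n\log\frac{\binom n{\lambda_1}\dim\bar\lambda}{\dim\lambda}\le\frac\eps{\log d}\log\frac{Cd\log d}\eps+o(1)\le\eps\Bigl(2+\log\frac C\eps\Bigr)+o(1).
\]
The error is uniform because $d\le D$, and $\eps$ is arbitrary.
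\end{proof}

\section{Approximate factorization of skew Macdonald functions}\label{sec:factor}

\begin{lemma}\label{lem:factor}
Let $A$ and $B$ be the sets of boxes of $\lambda/\mu$ in rows $\le k$ and $>k$, respectively. Suppose that $c(s)-c(s')\ge G\ge2$ for all $s\in A$ and $s'\in B$. Put $P_A=P_{(\mu\cup A)/\mu}$ and $P_B=P_{\lambda_{>k}/\mu_{>k}}$. For every triple $\tau$ and every tilt, with $C=C(q,t)$,
\[
 \bigl|P_{\lambda/\mu}(\tau^\xi)-P_A(\tau^\xi)P_B(\tau^\xi)\bigr|\le\bigl(e^{C|A||B|u^G}-1\bigr)P_A(\tau)P_B(\tau).
\]
\end{lemma}
\begin{proof}
By approximation, we may assume that $P_{\lambda/\mu}(\tau)$ is a finite sum over chains. We have $\mu_k\ge\lambda_{k+1}$, since otherwise a box of $A$ would lie directly above a box of $B$. So $A$ and $B$ share no row or column, and a chain for $\lambda/\mu$ is the same as a pair of chains for $A$ and $B$. It suffices to show that the weights agree up to a factor $e^{O(|A||B|u^G)}$.

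The weight $\psi$ or $\varphi'$ of a step is a product over boxes $s=(i,j)$ in the rows that meet the step. If $i>k$, the factor is the same as in the chain for $B$. If $i\le k$ and column $j$ does not meet $B$, it is the same as in the chain for $A$. In the remaining case $s\in\mu$, $(i,\mu_i+1)\in A$, and $(\mu'_j+1,j)\in B$. The contents of the last two boxes differ by $h_\mu(s)+1$, so $h_\mu(s)\ge G-1$. Hook lengths only increase along a chain, so the factor is $e^{O(u^G)}$ both in the full chain and in the chain for $A$. Over all steps there are at most $|A||B|$ such factors.
\end{proof}

\begin{corollary}\label{cor:cluster}
For each homogeneous $f\in\Lambda$, the numbers $\langle f,Q_{\lambda/\mu}\rangle$ are bounded uniformly in $\lambda$ and $\mu$. If $|\lambda/\mu|=r\ge2$ and $s,s'\in\lambda/\mu$, then
\[
 |\langle p_r,Q_{\lambda/\mu}\rangle|\le C_ru^{|c(s)-c(s')|/r}.
\]
\end{corollary}
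\begin{proof}
Evaluations at finite nonnegative alphabets separate symmetric functions of degree $r$. So, in this degree, $\langle f,\cdot\rangle$ is a finite linear combination of such evaluations. At a fixed alphabet, $P_{\lambda/\mu}$ with $|\lambda/\mu|=r$ is a sum of boundedly many bounded terms, and $b_\lambda/b_\mu$ is bounded. This proves the first claim.

Some two consecutive contents in $\lambda/\mu$ differ by $G\ge|c(s)-c(s')|/r$. If $G\le1$, the first claim suffices. Otherwise let $A$ and $B$ consist of the boxes with contents above and below this gap. Every box of $A$ is in a higher row than every box of $B$. If not, a box of $A$ would lie weakly below and to the right of a box of $B$, and a lattice path joining them inside $\lambda/\mu$ would cross the gap. Lemma~\ref{lem:factor} gives $\langle p_r,P_{\lambda/\mu}-P_AP_B\rangle=O(u^G)$. Finally $\langle p_r,P_AP_B\rangle=0$, because the power sum expansion of $P_AP_B$ does not contain the term $p_r$.
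\end{proof}

\begin{lemma}\label{lem:thin}
For every $j\ge2$ and $\eta>0$ there is $J$ with the following property. If $L\ge1$ is an integer, $\nu_1,\nu'_1\le L$, and all parts of $\kappa$ lie in $\{2,\dots,j\}$, then
\[
 |K_\nu(p_\kappa)|\le e^{3JL}\eta^{|\kappa|}.
\]
\end{lemma}
\begin{proof}
Put $m=|\kappa|$ and $l=\ell(\kappa)\ge m/j$. By \eqref{eq:coherence} we may assume $|\nu|=m\ge2$. Expand $\langle p_\kappa,Q_\nu\rangle$ as a sum over chains from $\varnothing$ to $\nu$ with steps of sizes $\kappa_1,\dots,\kappa_l$, and refine each chain to a standard tableau $T$. Let $e_i=\kappa_1+\dots+\kappa_{i-1}+1$, and let $c_T(e)$ be the content of the box containing $e$. By Corollary~\ref{cor:cluster},
\[
 |\langle p_\kappa,Q_\nu\rangle|\le C^m\sum_T\prod_{i=1}^lu^{|c_T(e_i+1)-c_T(e_i)|/j},
\]
where the sum is over all standard tableaux of shape $\nu$.

Replace each entry $e$ of $T$ by $\lceil e/J\rceil$. This gives a weakly increasing filling with entries at most $k=\lceil m/J\rceil$. Adding $i$ to the entries of row $i$ makes it semistandard. By the hook-content formula, the number of such fillings is at most
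\[
 s_\nu(1^{k+L})\le\frac{f^\nu}{m!}(k+2L)^m\le f^\nu\Bigl(\frac em\Bigr)^m\Bigl(\frac mJ+3L\Bigr)^m\le f^\nu\Bigl(\frac eJ\Bigr)^me^{3JL}.
\]
Given the filling, place the entries $1,\dots,m$ in order. Each has at most $J$ possible positions. For an entry $e_i+1$, the sum of the weights of its possible positions is at most $\sum_{c\in\mathbb Z}u^{|c|/j}$, because addable boxes have distinct contents. So one filling contributes at most $C^lJ^{m-l}$. Since $\dim\nu\ge e^{-Cm}f^\nu$, we get $|K_\nu(p_\kappa)|\le e^{3JL}(CJ^{-1/j})^m$ with $C=C(q,t,j)$. Take $J$ large.
\end{proof}

\section{The large deviation principle}\label{sec:ldp}

For any triple put $V^\rho(\lambda)=\dim\lambda\cdot P_\lambda(\rho)/|\lambda|!$. These weights sum to $p_1(\rho)^m/m!$ over $\Y_m$.

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
\emph{The rate function.} Let $\rho^d\in\R^{2d+1}$ be the probability vector formed by $\alpha_1,\dots,\alpha_d$, $\beta_1,\dots,\beta_d$, and the remaining mass. Define $\omega^d$ in the same way, and let $I_d(\omega)$ be the relative entropy of $\omega^d$ with respect to $\rho^d$. The log-sum inequality gives $I_d\le I_\rho$. Lower semicontinuity of $x\log(x/y)$ gives $\liminf_dI_d\ge I_\rho$. Thus $I_\rho=\sup_dI_d$, which is lower semicontinuous.

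\emph{Upper bound.} In the notation of Lemma~\ref{lem:row}, that lemma and \eqref{eq:domination} give, for $|\lambda|\le n$,
\[
 V^\rho(\lambda)\le e^{O(\sqrt n)}\frac{a^{\lambda_1}}{\lambda_1!}V^\tau(\bar\lambda).
\]
Fix $d$, and fix positive numbers $x_s\ge\rho^d_s$ for $1\le s\le2d+1$. Remove $d$ rows from $\lambda\in\Y_n$ using this inequality, and then $d$ columns using its transpose. Let $k_1,\dots,k_{2d}$ be their lengths and $k_{2d+1}$ the size of what remains. Bounding the last factor $V$ by its total mass, we find
\[
 M_n^\rho(\lambda)\le e^{O(\sqrt n)}\,n!\prod_{s=1}^{2d+1}\frac{x_s^{k_s}}{k_s!}.
\]
If $\omega_\lambda\to\omega$ along a sequence of diagrams, then $k_s/n\to\omega^d_s$. Apply Stirling's formula, let $x_s\downarrow\rho^d_s$, and take the supremum over $d$. This yields
\[
 \limsup\frac1n\log M_n^\rho(\lambda)\le-I_\rho(\omega).
\]
Since $|\Y_n|=e^{O(\sqrt n)}$, the bound for $F$ follows by choosing the most likely diagram with $\omega_\lambda\in F$ and passing to a convergent subsequence. In particular $\omega_\lambda\to\rho$ in probability, for every $\rho\in\Omega$.

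\emph{Lower bound.} Let $\omega\in U$ and $I_\rho(\omega)<\infty$. Truncating $\hat\alpha$ and $\hat\beta$ and renormalizing approximates both $\omega$ and $I_\rho(\omega)$. So we may assume that $\omega$ has finitely many nonzero coordinates $\omega_s$, possibly including $\hat\gamma$. The corresponding coordinates $\rho_s$ are positive. By \eqref{eq:branch}, there are coefficients $c_\lambda(N)\ge0$ such that
\[
 P_\lambda(\omega)=\sum_Nc_\lambda(N)\prod_s\omega_s^{N_s},\qquad P_\lambda(\rho)\ge\sum_Nc_\lambda(N)\prod_s\rho_s^{N_s}.
\]
By \eqref{eq:dim}, the weights $\dim\lambda\,c_\lambda(N)\prod_s\omega_s^{N_s}$ define a law on pairs $(\lambda,N)$ under which $\lambda\sim M_n^\omega$ and $N$ is multinomial. Under this law
\[
 M_n^\rho[\omega_\lambda\in U]\ge\E\Bigl[\mathbf 1_{\omega_\lambda\in U}\prod_s(\rho_s/\omega_s)^{N_s}\Bigr].
\]
Both $\omega_\lambda\to\omega$ and $N_s/n\to\omega_s$ in probability, so the right side is at least $e^{-nI_\rho(\omega)-o(n)}$.
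\end{proof}

\section{The Martin boundary}\label{sec:martin}

Fix $n$. For $|\lambda|\le n$ and homogeneous $F$, put $\widehat K_\lambda(F)=(|\lambda|/n)^{\deg F}K_\lambda(F)$, and extend by linearity. For a triple $\tau$, let $F[\tau]\in\Lambda$ be the result of the substitution $p_r\mapsto p_r+p_r(\tau)$. By \eqref{eq:branch}, it is positive whenever $F$ is.

\begin{lemma}\label{lem:kernel-row}
Uniformly over $|\lambda|\le n$ and positive $F$,
\[
 \widehat K_\lambda(F)\le e^{o(n)}\widehat K_{\bar\lambda}\bigl(F[(\lambda_1/n;0;0)]\bigr).
\]
\end{lemma}
\begin{proof}
Put $N=|\lambda|$ and $r=\lambda_1$. We may assume that $N\ge1$ and that $F$ is homogeneous of degree $m\le N$. Write $F[(z;0;0)]=\sum_az^{m-a}F_a$, where $F_a$ is positive of degree $a$. By \eqref{eq:pieri}, the map $F\mapsto F[(z;0;0)]$ is adjoint to multiplication by $\sum_kg_kz^k$. Hence \eqref{eq:domination} gives
\[
 \dim\lambda\cdot K_\lambda(F)\le\langle Fp_1^{N-m},g_rQ_{\bar\lambda}\rangle=\dim\bar\lambda\sum_a\binom{N-m}{N-r-a}K_{\bar\lambda}(F_a).
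\]
Let $y=r/N$ and $x=1-y$. A binomial probability is at most $1$, and $\binom Nrx^{N-r}y^r\ge1/(N+1)$. Therefore
\[
 \binom{N-m}{N-r-a}\le(N+1)\binom Nrx^ay^{m-a}.
\]
Proposition~\ref{prop:dim} now yields $K_\lambda(F)\le e^{o(n)}\sum_ax^ay^{m-a}K_{\bar\lambda}(F_a)$. Multiply by $(N/n)^m$.
\end{proof}

\begin{proposition}\label{prop:moment}
Let $h$ be homogeneous of degree $j\ge2$, with all its powers positive. Let $\omega_\lambda\to\omega$ along a sequence of diagrams with $n=|\lambda|\to\infty$, and put $N=\lfloor n/j\rfloor$. Then
\[
 \limsup K_\lambda(h^N)^{1/N}\le h(\omega).
\]
\end{proposition}
\begin{proof}
Fix $d$. Apply Lemma~\ref{lem:kernel-row} $d$ times, and then its transpose $d$ times. We get
\[
 K_\lambda(h^N)\le e^{o(n)}\widehat K_\nu(h[\tau]^N).
\]
Here $\nu$ is $\lambda$ without its first $d$ rows and columns, so $\nu_1,\nu'_1\le n/d$. The triple $\tau$ has parameters $\lambda_i/n$ and $(\lambda'_i-d)_+/n$ for $i\le d$. Put $x=|\nu|/n$. Then $\tau\sqcup(0;0;x)$ converges to the point $\omega^{[d]}\in\Omega$ that retains only the first $d$ $\alpha$- and $\beta$-coordinates of $\omega$.

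Expand $h[\tau]=\sum c_{a,\kappa}\,p_1^ap_\kappa$, where the parts of $\kappa$ lie in $\{2,\dots,j\}$. The coefficients are bounded independently of $n$ and $d$. The coefficient $c_{a,\varnothing}$ is the value of a positive function at $(0;0;1)$, so it is nonnegative, and $\sum_ac_{a,\varnothing}x^a=h(\tau\sqcup(0;0;x))$.

Fix $0<\eta<1$ and take $J$ from Lemma~\ref{lem:thin}. That lemma gives $|\widehat K_\nu(p_1^ap_\kappa)|\le e^{3J\lceil n/d\rceil}x^a\eta^{|\kappa|}$ for every monomial. Expanding the $N$th power,
\[
 \widehat K_\nu(h[\tau]^N)\le e^{3J\lceil n/d\rceil}\Bigl(\sum|c_{a,\kappa}|x^a\eta^{|\kappa|}\Bigr)^N\le e^{3J\lceil n/d\rceil}\bigl(h(\tau\sqcup(0;0;x))+C\eta\bigr)^N.
\]
So the upper limit is at most $e^{3Jj/d}(h(\omega^{[d]})+C\eta)$. Let $d\to\infty$, and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:martin}]
Let $f=P_\mu$ and $j=|\mu|\ge2$, the other cases being trivial. By compactness and continuity, it suffices to show that $\omega_\lambda\to\omega$ and $n=|\lambda|\to\infty$ imply $K_\lambda(f)\to f(\omega)$.

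The coefficient of $P_\nu$ in $fP_\kappa$ vanishes unless $\kappa\subseteq\nu$ and $|\nu/\kappa|=j$, and it is bounded by Corollary~\ref{cor:cluster}. For such $\kappa$ and $\nu$, the coefficient of $P_\nu$ in $p_1^jP_\kappa$ is at least $e^{-Cj}$. So there is $c>0$ such that multiplication by $p_1^j+scf$ preserves positivity whenever $|s|\le1$. With $N=\lfloor n/j\rfloor$, the formula
\[
 \Prob[X_1=x_1,\dots,X_N=x_N]=2^{-N}K_\lambda\Bigl(\prod_{i=1}^N(p_1^j+x_icf)\Bigr),\qquad x_i=\pm1,
\]
therefore defines a probability measure. It satisfies
\[
 \E X_i=cK_\lambda(f),\qquad \E\prod_{i=1}^N(1+sX_i)=K_\lambda\bigl((p_1^j+scf)^N\bigr).
\]
For $|s|\le\frac12$ we have $\log(1+sX_i)\ge sX_i-s^2$. Jensen's inequality and Proposition~\ref{prop:moment} give
\[
 \limsup\,scK_\lambda(f)-s^2\le\log\bigl(1+scf(\omega)\bigr)\le scf(\omega).
\]
Dividing by $|s|$ and letting $s\to0$ from each side proves that $K_\lambda(f)\to f(\omega)$.

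For the second assertion, note that the values $P_\mu(\omega)$ determine the measures $M_n^\omega$, and hence determine $\omega$ by Theorem~\ref{thm:ldp}. So if all the ratios converge, $\omega_\lambda$ has only one limit point.
\end{proof}

\begin{corollary}[Matveev]\label{cor:matveev}
Every unital homomorphism $\chi:\Lambda\to\R$ with $\chi(p_1)=1$ and all $\chi(P_\lambda)\ge0$ is given by a unique point of $\Omega$.
\end{corollary}
\begin{proof}
Let $\pi$ be a weak limit point of the laws of $\omega_\lambda$ under the probability measures $\dim\lambda\cdot\chi(P_\lambda)$ on $\Y_n$. The second identity in \eqref{eq:coherence} holds for $\chi$, so Theorem~\ref{thm:martin} gives $\chi(f)=\int f\,d\pi$ for all $f\in\Lambda$. Since $\chi(p_r^2)=\chi(p_r)^2$, each $p_r$ equals $\chi(p_r)$ $\pi$-almost everywhere. Uniqueness was shown above.
\end{proof}

\section{Fluctuations for positive parameters}\label{sec:clt}

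\subsection{Macdonald polynomials near the identity}
Let $\bd=(m-1,\dots,1,0)$ and $a_\nu=\det[z_i^{\nu_j}]$. On the torus $\mathbb T^m$, with normalized Haar measure, put
\[
 \langle f,g\rangle'=\frac1{m!}\int f\bar g\,|a_{\bd}|^2\,W,\qquad W=\prod_{i\ne j}\frac{(qz_i/z_j;q)_\infty}{(tz_i/z_j;q)_\infty}.
\]
The function $W$ is smooth and positive. The polynomials $P_\mu(z_1,\dots,z_m)$ with $\ell(\mu)\le m$ are orthogonal, and
\begin{equation}\label{eq:norm}
 \langle P_\mu,P_\mu\rangle'=\prod_{1\le i<j\le m}\frac{(q^{\mu_i-\mu_j}t^{j-i};q)_\infty\,(q^{\mu_i-\mu_j+1}t^{j-i};q)_\infty}{(q^{\mu_i-\mu_j}t^{j-i+1};q)_\infty\,(q^{\mu_i-\mu_j+1}t^{j-i-1};q)_\infty}=e^{O(m)}.
\end{equation}
See \cite[VI.9, (9.5) and Example~1(d)]{Mac95} and \cite[Section~2.1]{BC14}. These identities extend to our range by analytic continuation. The estimate is uniform in $\mu$, since the factor $(i,j)$ is $e^{O(u^{j-i})}$.

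For $\xi,x\in\R^m$ define
\[
 \HH(\xi;x)=\int_{U(m)}\exp\bigl(\ii\tr(\diag(\xi)\,U\diag(x)\,U^*)\bigr)\,dU.
\]
Clearly $|\HH(\xi;x)-\HH(\xi;y)|\le m\|\xi\|\|x-y\|$. The Weyl and Harish-Chandra formulas give, for $\|\xi\|\le1$ and uniformly in $\nu$,
\begin{equation}\label{eq:weyl}
 \frac{s_\nu(e^{\ii\xi})}{s_\nu(1^m)}=\HH(\xi;\nu+\bd)\prod_{i<j}\frac{\ii(\xi_i-\xi_j)}{e^{\ii\xi_i}-e^{\ii\xi_j}}=\HH(\xi;\nu)+O(\|\xi\|).
\end{equation}
This is a familiar route to the GUE, cf.\ \cite{GP15}. We extend it to Macdonald polynomials.

\begin{lemma}\label{lem:hciz}
Fix $m$. Uniformly over $\ell(\mu)\le m$ and $\|\xi\|\le1$,
\[
 P_\mu(e^{\ii\xi_1},\dots,e^{\ii\xi_m})/P_\mu(1^m)=\HH(\xi;\mu)+O(\|\xi\|).
\]
\end{lemma}
\begin{proof}
Write $P_\mu=\sum_{\nu\le\mu}k_{\mu\nu}s_\nu$, where $\le$ is the dominance order. We claim that $k_{\mu\nu}$ decays faster than any power of $\|\mu-\nu\|$, uniformly in $\mu$.

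Expand the symmetric function $1/W=\sum_yc_yz^y$. Here $y\in\mathbb Z^m$ has zero sum, and $c_y$ decays faster than any power. Orthonormality of Schur polynomials gives
\[
 k_{\mu\nu}=\langle P_\mu,s_\nu/W\rangle'=\sum_yc_y\langle P_\mu,a_{\nu+\bd+y}/a_{\bd}\rangle'.
\]
Each ratio of alternants is zero or $\pm s_\kappa$, where $\kappa$ is a nonincreasing integer vector with $\|\kappa-\nu\|_1\le\|y\|_1$. The number $\langle P_\mu,s_\kappa\rangle'$ is bounded, by the Cauchy--Schwarz inequality and \eqref{eq:norm}. It vanishes unless $\mu\le\kappa$, by triangularity and orthogonality. (If $\kappa$ has negative entries, first multiply both functions by a power of $z_1\cdots z_m$.) When $\nu\le\mu\le\kappa$, every partial sum of $\mu-\nu$ lies in $[0,\|y\|_1]$. So only terms with $\|y\|_1\ge\|\mu-\nu\|$ contribute, which proves the claim.

Weyl's dimension formula gives $s_\nu(1^m)\le(1+\|\mu-\nu\|)^Cs_\mu(1^m)$ for $\nu\ne\mu$. Together with \eqref{eq:weyl}, this yields
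\[
 |P_\mu(e^{\ii\xi})-P_\mu(1^m)\HH(\xi;\mu)|\le C\|\xi\|\,s_\mu(1^m)\sum_\nu|k_{\mu\nu}|(1+\|\mu-\nu\|)^{C}\le C\|\xi\|\,s_\mu(1^m).
\]
Finally $P_\mu(1^m)\ge e^{-Cm^2}s_\mu(1^m)$, by the sum over chains and Lemma~\ref{lem:weights}.
\end{proof}

\subsection{Separating a block}

\begin{proposition}\label{prop:block}
Let $\rho=\sigma\sqcup\tau$, where $\sigma$ consists of $m$ $\alpha$-parameters equal to $a$, and all $\alpha$-parameters of $\tau$ are smaller than $a$. Let $\xi=(\xi',\xi'')$ tilt $\sigma$ and $\tau$, with $\|\xi\|=O(n^{-1/2})$. Fix $\eps>0$. Uniformly over $\lambda$ with $|\lambda|\le n$, $\lambda_m-\lambda_{m+1}\ge\eps n$, and $P_\lambda(\rho)>0$,
\[
 \frac{P_\lambda(\rho^\xi)}{P_\lambda(\rho)}=\HH(\xi';\lambda_{\le m})\,\frac{P_{\lambda_{>m}}(\tau^{\xi''})}{P_{\lambda_{>m}}(\tau)}+o(1).
\]
\end{proposition}
\begin{proof}
Put $\kappa=\lambda_{\le m}$ and $\nu=\lambda_{>m}$. Then $P_\nu(\tau)>0$ by Lemma~\ref{lem:row}. We have
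\begin{equation}\label{eq:split}
 P_\lambda(\rho^\xi)=\sum_{\mu\subseteq\kappa}P_\mu(\sigma^{\xi'})P_{\lambda/\mu}(\tau^{\xi''}).
\end{equation}
Write $k=|\kappa/\mu|$. Choose $z>1$ such that $a/z$ still exceeds all $\alpha$-parameters of $\tau$. Apply Lemma~\ref{lem:row} $m$ times to the triple $(\sigma/z)\sqcup\tau$, once for $\lambda$ and once for $\kappa$. Since $P_\kappa(\rho)\ge P_\kappa(\sigma)\ge a^{|\kappa|}$, we obtain
\begin{align}
 \sum_\mu z^kP_\mu(\sigma)P_{\lambda/\mu}(\tau)&=z^{|\kappa|}P_\lambda\bigl((\sigma/z)\sqcup\tau\bigr)\le e^{C\sqrt n}P_\kappa(\rho)P_\nu(\tau),\label{eq:tail1}\\
 \sum_\mu z^kP_\mu(\sigma)P_{\kappa/\mu}(\tau)&=z^{|\kappa|}P_\kappa\bigl((\sigma/z)\sqcup\tau\bigr)\le n^CP_\kappa(\rho).\label{eq:tail2}
\end{align}
Each of the following replacements changes \eqref{eq:split} by $o(1)P_\kappa(\rho)P_\nu(\tau)$.

First, discard the terms with $k>\eps n/2$, using \eqref{eq:tail1} and \eqref{eq:tilt}. To the remaining terms Lemma~\ref{lem:factor} applies with $G=\eps n/2$, and we replace $P_{\lambda/\mu}(\tau^{\xi''})$ by $P_{\kappa/\mu}(\tau^{\xi''})P_\nu(\tau^{\xi''})$. Next, discard the terms with $k>\log^2n$, using \eqref{eq:tail2}. Now $k\|\xi\|\to0$. By \eqref{eq:tilt} and Lemma~\ref{lem:hciz}, we may replace $P_{\kappa/\mu}(\tau^{\xi''})$ by $P_{\kappa/\mu}(\tau)$, and $P_\mu(\sigma^{\xi'})$ by $P_\mu(\sigma)\HH(\xi';\kappa)$. Finally, restore the terms with $k>\log^2n$, again by \eqref{eq:tail2}. The result is
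\[
 P_\lambda(\rho^\xi)=P_\kappa(\rho)\bigl[\HH(\xi';\kappa)P_\nu(\tau^{\xi''})+o(1)P_\nu(\tau)\bigr].
\]
Divide by the same formula with $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}(a)]
Fix the first several $\alpha$-blocks and the first several $\beta$-blocks. For each choose a Hermitian matrix $\Xi_B$, with eigenvalues $\xi_B$, and tilt $\rho$ by $\xi/\sqrt n$. By Theorem~\ref{thm:ldp}, with probability tending to one, $\lambda$ has a gap of order $n$ after each of these blocks. Apply Proposition~\ref{prop:block} to the $\alpha$-blocks in turn, and then its transpose to the $\beta$-blocks. Removing rows shortens the columns by a bounded amount, which changes $\HH$ by $O(n^{-1/2})$. Thus, in probability,
\[
 P_\lambda(\rho^{\xi/\sqrt n})/P_\lambda(\rho)-\prod_B\HH(\xi_B/\sqrt n;\lambda^B)\to0.
\]
Both terms have modulus at most one. By \eqref{eq:dim} and \eqref{eq:tilt}, the first has expectation $p_1(\rho^{\xi/\sqrt n})^n$.

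Let $Y_B$ be the diagonal matrix with entries $(\lambda^B-nr_B)/\sqrt n$, conjugated by an independent Haar unitary. Then
\begin{align*}
 \E\exp\Bigl(\ii\sum_B\tr\Xi_BY_B\Bigr)&=e^{-\ii\sqrt n\sum_Br_B\tr\Xi_B}\,p_1(\rho^{\xi/\sqrt n})^n+o(1)\\
 &\to\exp\Bigl(-\frac12\sum_Br_B\tr\Xi_B^2+\frac12\Bigl(\sum_Br_B\tr\Xi_B\Bigr)^2\Bigr).
\end{align*}
Since $Z$ has variance one and $\E[Z\tr\Xi_BH_B]=\sqrt{r_B}\tr\Xi_B$, this is the joint characteristic function of the matrices $\sqrt{r_B}H_B-r_BZ\cdot\mathrm{Id}$. L\'evy's continuity theorem and continuity of the ordered spectrum finish the proof.
\end{proof}

\section{Rows and columns with zero parameters}\label{sec:zero}

By transposition it suffices to treat columns. Let $\Prob_T(\lambda)=e^{-T}T^{|\lambda|}V^\rho(\lambda)$ be the mixture of the measures $M_n^\rho$ in which $n$ is Poisson with mean $T$.

\subsection{The upper bound}

\begin{lemma}\label{lem:ulam-upper}
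If $\rho=(\alpha;0;\gamma)\in\Omega$ and $\eps>0$, then $M_n^\rho\bigl[\ell(\lambda)>(2\sqrt{\gamma/\theta}+\eps)\sqrt n\,\bigr]\to0$.
\end{lemma}
\begin{proof}
For an $m$-element set $S$ of positive integers let $e(S)=\sum_{i\in S}i-\binom{m+1}2$, and put
\[
 F_m(\lambda)=(t;t)_m\sum_{|S|=m}t^{e(S)}q^{\sum_{i\notin S}\lambda_i}.
\]
The sets $S$ correspond to partitions of $e(S)$ with at most $m$ parts. Hence $F_m(\varnothing)=1$ and $\sum_Su^{e(S)/2}\le C$. Let $\ell=\ell(\lambda)$. If $\ell>m$, every exponent of $q$ is at least $\ell-m$. If $\ell\le m$, that exponent is zero unless $e(S)>m-\ell$. Therefore
\begin{equation}\label{eq:indicator}
 |F_m(\lambda)-\mathbf 1_{\ell\le m}|\le Cu^{|m-\ell|/2}.
\end{equation}

Suppose first that $\rho$ is an alphabet $x_1,\dots,x_N$ of distinct numbers, and let $k=N-m$. The $k$th Macdonald difference operator has eigenvalue $e_k(q^{\lambda_1}t^{N-1},\dots,q^{\lambda_N})$ on $P_\lambda$ \cite[VI.3--4]{Mac95}. Apply it to $e^{Tp_1(x)}=\sum_\lambda T^{|\lambda|}V^x(\lambda)$ and divide by $t^{\binom k2}e^T$, using continuity if $t=0$. This gives
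\[
 \E_T\sum_{\substack{S\subseteq\{1,\dots,N\}\\|S|=m}}t^{e(S)}q^{\sum_{i\notin S}\lambda_i}=\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}\frac{tx_i-x_j}{x_i-x_j}\prod_{i\in I}e^{-(1-q)Tx_i}.
\]
The right side depends on $q$ and $T$ only through $(1-q)T$. Approximate a general $\rho=(\alpha;0;\gamma)$ by such alphabets with $N\to\infty$. The measures converge in total variation, and the sums converge uniformly in $\lambda$. We conclude that $\E_TF_m$ is unchanged when $(q,t,T)$ is replaced by $(t,t,T/\theta)$, which is the Schur case. Averaging over $m_0\le m<m_0+D$ and using \eqref{eq:indicator},
\begin{equation}\label{eq:compare}
 \Prob_T[\ell>m_0+D]\le\Prob^{\mathrm{Schur}}_{T/\theta}[\ell>m_0]+C/D.
\end{equation}

In the Schur case, $\ell$ is the length of the longest strictly decreasing subsequence of a word with independent letters, whose law has atoms $\alpha_i$ and a continuous part of mass $\gamma$ \cite{KV86}. Deleting the letters equal to the $d$ heaviest atoms shortens this subsequence by at most $d$. Breaking the remaining ties at random gives a uniform permutation of Poisson length with mean $(\gamma+\sum_{i>d}\alpha_i)T/\theta$. The longest decreasing subsequence of a uniform permutation of length $N$ has length $(2+o(1))\sqrt N$ in probability \cite{LS77,VK77}. Taking $d$ large, we see that the right side of \eqref{eq:compare} tends to zero when $m_0\sim(2\sqrt{\gamma/\theta}+\eps/3)\sqrt T$ and $D\sim\eps\sqrt T/3$. Finally take $T=n+n^{2/3}$ and use the increasing coupling of Section~\ref{sec:coherence}.
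\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:ulam-lower}
If $\rho=(0;0;1)$, $j\ge1$, and $0<\eps<2/\sqrt\theta$, then $M_n^\rho\bigl[\lambda'_j\le(2/\sqrt\theta-\eps)\sqrt n\,\bigr]\to0$.
\end{lemma}
\begin{proof}
We first use a torus integral, as Johansson did for $q=t$ \cite{Joh98}, to prove the following. For each $\eta>0$ there is $c>0$ such that, for large $N$,
\begin{equation}\label{eq:lower-tail}
 \Prob_{\theta s^2}[\ell(\lambda)\le N]\le e^{-cN^2}\qquad\text{whenever }x:=s/N\ge\tfrac12+\eta.
\end{equation}
By \eqref{eq:planch}, $\Prob_{\theta s^2}(\lambda)=e^{-\theta s^2}Q_\lambda(0;0;s)^2/b_\lambda$ and $e^{\theta sp_1}=\sum_\lambda Q_\lambda(0;0;s)P_\lambda$. Parseval's identity on $\mathbb T^N$, \eqref{eq:norm}, and Lemma~\ref{lem:weights} give
\[
 \Prob_{\theta s^2}[\ell(\lambda)\le N]\le e^{CN}\max_{z\in\mathbb T^N}e^{-\theta s^2+2\theta s\Real p_1(z)}|a_{\bd}(z)|^2W(z).
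\]
Put $y_r=p_r(z)/N$ and $\theta_r=(1-t^r)/(1-q^r)>0$. For $0<v<1$ and $|\zeta|=1$ we have $|1-\zeta|\le v^{-1/2}|1-v\zeta|$. Expanding the logarithms,
\[
 N^{-2}\log\bigl(|a_{\bd}|^2W\bigr)\le\tfrac12\log\tfrac1v-\sum_{r\ge1}\frac{\theta_r-1+v^r}r|y_r|^2+O_v(1/N).
\]
Choose $R$ so large that $(1-1/R)(1+2\eta)>1$ and $|\theta_r-1|\le u^{r/2}$ for $r>R$. If $v\ge\sqrt u$, the terms with $r>R$ can be dropped. Using $|y_r|\le1$ and $1-v^r\le r(1-v)$, we get
\[
 N^{-2}\log\Prob_{\theta s^2}[\ell(\lambda)\le N]\le\tfrac12\log\tfrac1v+R(1-v)-\min_z\Bigl(\theta|y_1-x|^2+\sum_{r=2}^R\frac{\theta_r}r|y_r|^2\Bigr)+O_v(1/N).
\]
The Fej\'er kernel is nonnegative, so $1+2\sum_{r=1}^R(-1)^r(1-r/R)\Real y_r\ge0$. It follows that
\[
 2|y_1-x|+2\sum_{r=2}^R|y_r|\ge(1-1/R)(1+2\eta)-1>0.
\]
The minimum is thus bounded below independently of $N$, $x$, and $v$. Taking $v$ close to $1$ proves \eqref{eq:lower-tail}.

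Now $M_n^\rho(\lambda)=\theta^n(\dim\lambda)^2/(n!\,b_\lambda)$. With $r=\lambda_1$, \eqref{eq:domination} and Lemma~\ref{lem:weights} give
\[
 M_n^\rho(\lambda)\le C\frac{(\theta n)^r}{r!^2}M_{n-r}^\rho(\bar\lambda)\le Ce^{2\sqrt{\theta n}}M_{n-r}^\rho(\bar\lambda).
\]
Apply the transposed inequality $j-1$ times. This yields $M_n^\rho(\lambda)\le e^{C\sqrt n}M_{|\nu|}^\rho(\nu)$, where $\nu$ is $\lambda$ without its first $j-1$ columns and $\ell(\nu)=\lambda'_j$. By Lemma~\ref{lem:ulam-upper}, we may restrict to $\lambda'_1\le3\sqrt{n/\theta}$, so that $|\nu|=n-O(\sqrt n)$. Let $N=\lfloor(2/\sqrt\theta-\eps)\sqrt n\rfloor$. For $m=n-O(\sqrt n)$, \eqref{eq:lower-tail} gives
\[
 M_m^\rho[\ell\le N]\le C\sqrt m\;\Prob_m[\ell\le N]\le e^{-c'n}
\]
for some $c'>0$ and all large $n$. There are at most $(n+1)^j$ choices for the removed columns, and $(n+1)^je^{C\sqrt n-c'n}\to0$.
\end{proof}

\subsection{Completion of the proof}
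\begin{proof}[Proof of Theorem~\ref{thm:clt}(b)]
Let $\beta_j=0$. Use the binomial coupling with $\sigma=(\alpha;0;\gamma)$ and $\tau=(0;\beta;0)$. Then $\lambda/\mu$ is a union of at most $j-1$ vertical strips, so $\lambda'_j\le\ell(\mu)$. If $p=p_1(\sigma)=0$, then $\mu=\varnothing$. Otherwise $|\mu|/n\to p$, and Lemma~\ref{lem:ulam-upper} for $\sigma/p$ gives $\lambda'_j\le(2\sqrt{\gamma/\theta}+\eps)\sqrt n$ with probability tending to one.

This suffices if $\gamma=0$. If $\gamma>0$, use the coupling again with $\sigma=(0;0;\gamma)$. Then $\lambda'_j\ge\mu'_j$ and $|\mu|/n\to\gamma$, so Lemma~\ref{lem:ulam-lower} gives the matching lower bound. The statement for rows follows by transposition.
\end{proof}

\end{document}
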